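# A short proof that singular tuples of matrices do not form a null cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makam and Wigderson proved that, for $n,m\ge 3$, the variety $\mathrm{SING}_{n,m}$ of $m$-tuples of $n\times n$ matrices spanning only singular matrices is not the null cone of a reductive group action. We give a proof of about a page, valid in every characteristic. It needs neither the ideal of the variety nor a description of its symmetry group. In two supplements, we recover the symmetry group and remove the hypothesis of reductivity. The latter answers a question of Makam and Wigderson.

## 1. Introduction

Let $K$ be an algebraically closed field of any characteristic. Identify a tuple $(X_1,\dots,X_m)$ of $n\times n$ matrices over $K$ with the matrix of linear forms $X=t_1X_1+\dots+t_mX_m$. Let $V$ be the vector space of all such matrices. Its *standard basis* consists of the matrices $E_{ijk}=t_kE_{ij}$. The rank of $X\in V$ means its rank over $K(t)=K(t_1,\dots,t_m)$. Put
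$$S=\mathrm{SING}_{n,m}=\{X\in V:\det X=0\}.$$
Let $\mathrm{NSING}_{n,m}$ be the set of $X$ that are singular over the free skew field, in which the $t_k$ do not commute.

All group actions below are rational linear actions of linear algebraic groups. The *null cone* of an action of $G$ on $V$ is
$$N_G=\{X\in V:0\in\overline{GX}\}.$$
It is stable under $G$. Closures are Zariski closures; over $\mathbb C$, an orbit has the same closure in the Euclidean topology.

Our main purpose is a simple proof of the following theorem.

**Theorem 1** (Makam–Wigderson [MW, Theorems 1.8 and 1.9]). *Let a reductive group $G$ act on $V$.*

*(a) If $n,m\ge3$, then $N_G\neq \mathrm{SING}_{n,m}$.*

*(b) For all $n,m$, if $G$ preserves $\mathrm{SING}_{n,m}$ and $N_G\subseteq\mathrm{SING}_{n,m}$, then $N_G\subseteq\mathrm{NSING}_{n,m}$.*

### Previous work

The only earlier proof I know is the original one. It has four stages.

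1. It finds the degree-$n$ parts of the ideals of $\mathrm{SING}_{n,m}$ and $\mathrm{NSING}_{n,m}$, using highest weight vectors, Kronecker coefficients and the description of semi-invariants of quivers.
2. It computes the Lie algebra that stabilizes this space of polynomials, by comparing coefficients.
3. It computes a normalizer, and deduces that the two varieties have the same symmetry group.
4. It applies the Hilbert–Mumford criterion and examines the coordinate subspaces contained in $S$.

Positive characteristic needs further arguments [MW, Appendix C]. Later work studies the ideal of $S$ [VMT] and general methods for finding the symmetries of varieties of tensors [GHL].

### What is new

We keep the idea of stage 4 and remove stages 1–3. Two observations make this possible.

* The matrices of rank at most one can be recognized from the way lines meet the *set* $S$. So every symmetry of $S$ preserves the sums of $n-1$ such matrices.
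* The evident torus of symmetries of $S$ has pairwise distinct weights on $V$. So some maximal torus of the symmetry group is diagonal, whatever that group may be.

**Section 2 is the entire proof of Theorem 1.** It quotes only the following three textbook results. The first two are also used in [MW].

* **Hilbert–Mumford criterion** [MFK, Theorem 2.1]. If $G$ is reductive and $X\in N_G$, there is a one-parameter subgroup $\lambda:K^\times\to G$ with $\lim_{z\to0}\lambda(z)X=0$.
* **Conjugacy of maximal tori** [B, 11.3]. All maximal tori of a linear algebraic group are conjugate.
* **König's theorem** [LP, Chapter 1]. If a set of cells of an $n\times n$ array contains no $n$ cells in distinct rows and distinct columns, then it can be covered by rows and columns numbering at most $n-1$ in total.

The remaining sections are supplements. Section 3 gives a short derivation of the symmetry group of $S$, which is [MW, Theorem 1.13]. Section 4 proves Theorem 1(a) for *all* linear algebraic groups. This answers [MW, Problem 12.5] and is, to my knowledge, new.

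## 2. Proof of Theorem 1

Let $\Gamma=\{g\in\mathrm{GL}(V):gS=S\}$, a closed subgroup of $\mathrm{GL}(V)$. Let $R\subseteq V$ be the set of matrices of rank at most one.

Recognizing rank one through singularity is a familiar device in preserver problems for constant matrices; see, for example, [HŠ]. The following version works for matrices of linear forms.

**Lemma 2.** *A matrix $X\in V$ lies in $R$ if and only if, for every $Y\in V$,*
$$Y\in S\ \text{ and }\ Y+X\in S\quad\Longrightarrow\quad Y+sX\in S\ \text{ for all } s\in K.$$
*Consequently, $\Gamma$ preserves $R$.*

*Proof.* If $X$ has rank at most one, then $\det(Y+sX)$ has degree at most one in $s$. If it vanishes at $s=0$ and $s=1$, it vanishes identically.

Otherwise, let $x_1,\dots,x_n$ be the rows of $X$. Two of them, say $x_1$ and $x_2$, are independent over $K(t)$. Complete them to a basis of $K(t)^n$ by rows $w_3,\dots,w_n$ of linear forms; suitable unit vectors multiplied by $t_1$ will do. Fix $s\in K\setminus\{0,1\}$, and let $Y$ have rows
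$$0,\quad -x_2,\quad w_3-sx_3,\quad\dots,\quad w_n-sx_n .$$
Both $Y$ and $Y+X$ have a zero row, so they lie in $S$. But $Y+sX$ has the independent rows $sx_1,(s-1)x_2,w_3,\dots,w_n$, so it does not.

The criterion involves only $S$ and the linear structure of $V$, so it is invariant under $\Gamma$. ∎

**Proposition 3.** *Suppose that $G$ is reductive, $G$ preserves $S$, and $N_G\subseteq S$. Then every $X\in N_G$ is a sum of $n-1$ elements of $R$.*

*Proof.* Replacing $G$ by its image in $\mathrm{GL}(V)$, we have $G\subseteq\Gamma$. The group $\Gamma$ also contains the torus $T$ that rescales rows, columns and variables:
$$E_{ijk}\mapsto a_ib_jc_k\,E_{ijk}\qquad(a_i,b_j,c_k\in K^\times).$$
The characters $a_ib_jc_k$ are pairwise distinct, so every linear map commuting with $T$ is diagonal in the standard basis. In particular, a maximal torus of $\Gamma$ containing $T$ is diagonal.

By the Hilbert–Mumford criterion, there is a one-parameter subgroup $\lambda$ of $G$ such that $X$ lies in the linear subspace
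$$W=\{Y\in V:\lim_{z\to0}\lambda(z)Y=0\}\subseteq N_G\subseteq S .$$
By conjugacy of maximal tori, $g\lambda g^{-1}$ is diagonal for some $g\in\Gamma$. The subspace $gW\subseteq S$ is then spanned by standard basis vectors, namely those of positive weight for $g\lambda g^{-1}$.

Mark the cell $(i,j)$ if $E_{ijk}\in gW$ for some $k$. There are no $n$ marked cells in distinct rows and distinct columns. Otherwise, summing one such basis vector for each of these cells would give an element of $gW$ whose determinant is a nonzero monomial.

By König's theorem, at most $n-1$ rows and columns cover all the marked cells. Hence $gX$ is a sum of $n-1$ matrices, each supported in one row or one column. These lie in $R$. Apply $g^{-1}$, which preserves $R$ by Lemma 2. ∎

The next lemma is classical. It is equivalent to a theorem attributed to Schur in [dSP].

**Lemma 4.** *A rectangular matrix of linear forms of rank at most one can be written as $xy^{\mathsf T}$, where one of the vectors $x,y$ is constant and the other consists of linear forms.*

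*Proof.* We may assume that the matrix is nonzero. Divide a nonzero column by the greatest common divisor of its entries. The resulting vector $x$ is either constant or a vector of linear forms. The $j$-th column equals $y_jx$ for some rational function $y_j$. Since the entries of $x$ have no common factor, $y_j$ is a polynomial. Now compare degrees. ∎

**Proof of Theorem 1(b).** Let $X\in N_G$. By Proposition 3 and Lemma 4,
$$X=\sum_{r=1}^{n-1}x_ry_r^{\mathsf T},\tag{1}$$
where each term has a constant factor. No two variables are multiplied in (1), so it remains true when the variables do not commute. Thus $X$ has rank at most $n-1$ over the free skew field. ∎

**Proof of Theorem 1(a).** We use the standard skew-symmetric example (see [FR, MW]):
$$Z=\begin{pmatrix}0&t_3&-t_2\\-t_3&0&t_1\\t_2&-t_1&0\end{pmatrix}\oplus t_3I_{n-3}\ \in S.\tag{2}$$
Suppose that $N_G=S$. Then $G$ preserves $S$, so $Z$ has an expression (1). Substituting any $2\times2$ matrices for the variables therefore turns $Z$ into a $2n\times 2n$ matrix of rank at most $2(n-1)$.

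Substitute
$$t_1\mapsto A=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad t_2\mapsto B=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad t_k\mapsto I_2\quad(k\ge3).$$
The second block of $Z$ becomes an identity matrix. A vector $(u,v,w)\in(K^2)^3$ in the kernel of the first block satisfies
$$v=Bw,\qquad u=Aw,\qquad (BA-AB)w=0.$$
Since $BA-AB=\operatorname{diag}(-1,1)$, this vector is zero. So the substituted matrix is invertible, a contradiction. ∎

## 3. Supplement: the symmetry group

Write $V=K^n\otimes K^n\otimes K^m$, where the factors correspond to rows, columns and variables. Let $H\subseteq\Gamma$ be the image of $\mathrm{GL}_n\times\mathrm{GL}_n\times\mathrm{GL}_m$, and let $\tau\in\Gamma$ be the transposition $X\mapsto X^{\mathsf T}$. Given Lemma 2, the classical argument for rank-one preservers (compare [MM]) determines $\Gamma$.

**Theorem 5** ([MW, Theorem 1.13]). $\Gamma=H\cup H\tau$.

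*Proof.* If $n=1$, then $H=\mathrm{GL}(V)$, so assume $n\ge2$. For $0\ne x\in K^n$, put
$$\mathcal R_x=x\otimes K^n\otimes K^m,\qquad \mathcal C_x=K^n\otimes x\otimes K^m .$$

We first show that these are exactly the $mn$-dimensional linear subspaces contained in $R$. By Lemma 4, $R$ is the union of $\bigcup_x\mathcal R_x$ and $\bigcup_x\mathcal C_x$. Both sets are closed, since each is the set of matrices of rank at most one when $V$ is suitably viewed as a space of constant $n\times nm$ matrices.

Let $L\subseteq R$ be a linear subspace of dimension $mn$. It is irreducible, so it lies in one of these two sets, say the first. Apply Lemma 4 to the generic element of $L$, viewed as an $n\times nm$ matrix. Either $L\subseteq\mathcal R_x$ for some $x$, or $L\subseteq K^n\otimes w$ for some $w\in K^n\otimes K^m$. By dimension, $L=\mathcal R_x$ in the first case, while $m=1$ and $L=\mathcal C_w$ in the second.

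Now let $g\in\Gamma$. By Lemma 2, $g$ permutes these subspaces. Two distinct ones intersect in zero exactly when they belong to the same family. So, after composing $g$ with $\tau$ if necessary, we may assume that $g$ preserves each family.

Let $e_1,\dots,e_n$ be the standard basis of $K^n$, and put $e_0=e_1+\dots+e_n$. Write $g\mathcal R_{e_i}=\mathcal R_{x_i}$ for $0\le i\le n$. Any $n$ of these subspaces span $V$, so any $n$ of the $x_i$ form a basis. We can therefore rescale the $x_i$ so that $x_0=x_1+\dots+x_n$. Composing $g$ with an element of the first factor $\mathrm{GL}_n$, we may assume that $g$ preserves every $\mathcal R_{e_i}$. Using the second factor in the same way, we may assume that it also preserves every $\mathcal C_{e_j}$.

For $1\le i,j\le n$, the map $g$ now acts on $\mathcal R_{e_i}\cap\mathcal C_{e_j}=e_i\otimes e_j\otimes K^m$ by some $g_{ij}\in\mathrm{GL}_m$. It preserves $\mathcal R_{e_0}$, the space of matrices whose rows are all equal, so $g_{ij}$ does not depend on $i$. It preserves $\mathcal C_{e_0}$, so $g_{ij}$ does not depend on $j$. Hence $g=I\otimes I\otimes g_{11}\in H$. ∎

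## 4. Supplement: non-reductive groups

**Theorem 6.** *For $n,m\ge3$, the variety $\mathrm{SING}_{n,m}$ is not the null cone of any linear algebraic group acting on $V$.*

In place of the Hilbert–Mumford criterion we use the following standard facts [B, 10.6, 11.1 and 11.14].

* The Borel subgroups $B$ of a linear algebraic group $G$, that is, its maximal connected solvable subgroups, are all conjugate, and $G/B$ is complete.
* Surjective homomorphisms take Borel subgroups to Borel subgroups and maximal tori to maximal tori.
* A connected solvable group is a product $DU$, where $D$ is a maximal torus and $U$ is its subgroup of unipotent elements.

The key point is that the support of the matrix $Z$ in (2) is an antichain. In Strassen's terminology [St], $Z$ is an oblique tensor.

*Proof.* Suppose that $N_G=S$. We may replace $G$ by its image, so that $G\subseteq\Gamma$.

*Step 1: reduction to a solvable group.* Let $B$ be a Borel subgroup of $G$, and let $X\in N_G$. The set $G\cdot\overline{BX}$ is the projection to $V$ of the closed set
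$$\{(gB,Y):g^{-1}Y\in\overline{BX}\}\subseteq G/B\times V.$$
It is closed because $G/B$ is complete. It contains $GX$, and therefore contains $0$. Since $G$ fixes $0$, we get $0\in\overline{BX}$. Thus $N_B=S$. This equality persists when $B$ is conjugated by an element of $\Gamma$.

*Step 2: an antichain.* Order the rows and the variables as usual, and order the columns by
$$n\prec n-1\prec\dots\prec4\prec1\prec2\prec3 .$$
For $n=3$ this is the usual order. Give the triples $(i,j,k)$ the product order.

The support $\Sigma$ of $Z$ in the standard basis consists of the six permutations of $(1,2,3)$ and the triples $(i,i,3)$ with $4\le i\le n$. No two of these are comparable. Indeed, the six permutations have the same coordinate sum. For $i\ge4$, the triple $(i,i,3)$ has an earlier column than every triple of $\Sigma$ in an earlier row.

*Step 3: triangular form.* Let $\Delta\subseteq H$ be the image of the triples of matrices that are upper triangular for these three orders. It is a Borel subgroup of $H$, and the torus $T$ of Section 2 is a maximal torus of $\Delta$.

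Since $B$ is connected, Theorem 5 gives $B\subseteq H$. Conjugating first in $H$ and then in $\Delta$, we may assume that $B=DU\subseteq\Delta$, with $D\subseteq T$ and $U$ unipotent. For $u\in U$ and any triple $p$, we then have
$$uE_p\in E_p+\operatorname{span}\{E_q:q<p\}.$$
Because $\Sigma$ is an antichain, $uZ$ and $Z$ have the same coordinate at every $p\in\Sigma$.

*Step 4: the contradiction.* Let $\pi:V\to V$ be the coordinate projection that keeps only the coordinates in $\Sigma\setminus\{(1,2,3)\}$. Put $Z'=\pi(Z)$, which is $Z$ with its $(1,2)$ entry replaced by zero. Since $\pi$ commutes with $D$, Step 3 gives
$$\pi(duZ)=dZ'\qquad(d\in D,\ u\in U).$$
As $Z\in S=N_B$, it follows that
$$0\in\pi\big(\overline{BZ}\big)\subseteq\overline{DZ'} .$$
Hence $Z'\in N_B=S$. But $\det Z'=-t_1t_2t_3^{\,n-2}\neq0$, a contradiction. ∎

## References

[B] A. Borel, *Linear Algebraic Groups*, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

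[dSP] C. de Seguins Pazzis, *A connection between Schur and Dieudonné's theorems on spaces of bounded rank matrices*, arXiv:2409.19631.

[FR] M. Fortin and C. Reutenauer, *Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank*, Sém. Lothar. Combin. 52 (2004), B52f.

[GHL] F. Gesmundo, Y. I. Han and B. Lovitz, *Linear preservers of secant varieties and other varieties of tensors*, arXiv:2407.16767.

[HŠ] H. Havlicek and P. Šemrl, *From geometry to invertibility preservers*, Studia Math. 174 (2006), 99–109.

[LP] L. Lovász and M. D. Plummer, *Matching Theory*, North-Holland, 1986.

[MFK] D. Mumford, J. Fogarty and F. Kirwan, *Geometric Invariant Theory*, 3rd ed., Springer, 1994.

[MM] M. Marcus and B. N. Moyls, *Transformations on tensor product spaces*, Pacific J. Math. 9 (1959), 1215–1221.

[MW] V. Makam and A. Wigderson, *Singular tuples of matrices is not a null cone (and the symmetries of algebraic varieties)*, J. Reine Angew. Math. 780 (2021), 79–131. Numbering follows arXiv:1909.00857.

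[St] V. Strassen, *Degeneration and complexity of bilinear maps: some asymptotic spectra*, J. Reine Angew. Math. 413 (1991), 127–180.

[VMT] J. Vill, M. Michałek and A. Taveira Blomenhofer, *Ideals of spaces of degenerate matrices*, Linear Algebra Appl. (2022); arXiv:2106.00735.
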